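\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[Optimal Upper Bounds for Hessian Matrices]{Optimal Upper Bounds for Hessian Matrices\\ of Bounded Solutions of Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove optimal global and local upper bounds for the Hessian of a bounded positive solution of the heat equation, for a fixed metric and along the Ricci flow. After a square root is taken, each bound equals the Euclidean extremal value up to an additive constant that is independent of the solution and of time. No derivative of the curvature is involved.
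\end{abstract}
\maketitle

\section{Introduction}

Let $0<u\le A$ solve the heat equation on a Riemannian manifold, and put $L=\log(A/u)$. The estimates of Li and Yau \cite{LY} and Hamilton \cite{Ha} control the second derivatives of $\log u$ from below. In the other direction, Han and Zhang \cite{HZ} proved the global and local bounds
\begin{equation}\label{HZ}
t(u_{ij})\le u(5+Bt)(1+L),\qquad
(u_{ij})\le Cu\Big(\frac1T+\frac1{R^2}+B\Big)(1+L)^2,
\end{equation}
the second in a parabolic cube of radius $R$ and height $T$. Here $B$ depends on bounds for $Rm$ and $\nabla Ric$. Along the Ricci flow they obtained the same bounds, with $18$ for $5$ and without $\nabla Ric$.

Y.~Li \cite{Li} extended \eqref{HZ} to equations with drift. Cheng and Yang \cite{CY} lowered $5$ to $2+\sqrt6$ and made $B$ explicit. Zhao and Zhu \cite{ZZ} replaced the bound on $Rm$ by a lower bound on the sectional curvature, with unspecified constants. All these Riemannian results use $\nabla Ric$. Qin and Zhang \cite{QZ} removed $\nabla Ric$ from Hamilton's lower bound on closed manifolds, with constants depending on the volume and the diameter. For the corresponding first order estimates see \cite{SZ} and \cite{CS}.

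The purpose of this paper is to find the optimal form of both inequalities in \eqref{HZ}.

We first fix the notation. The manifold $M$ has dimension $n$ and no boundary, and all metrics are complete. The metrics of a Ricci flow are assumed to be uniformly equivalent on compact time intervals, which is automatic if $M$ is compact. We write
\[
Q_{R,T}(x_0,t_0)=\{(x,t): d(x_0,x,t)<R,\ t_0-T<t\le t_0\}.
\]
An upper bound for $(u_{ij})$ means a bound for the largest eigenvalue of $\nabla^2u$. The letters $c$ and $C$ denote positive constants depending only on $n$. Let
\[
\varphi(z)=(2\pi)^{-1/2}e^{-z^2/2},\qquad \Psi(z)=\int_z^\infty\varphi .
\]
For $0<a\le1$, define
\[
\cH(a)=\frac{z\varphi(z)}{a},\qquad\text{where } a=2\Psi(z).
\]
Our bounds are expressed through $H=\cH(u/A)$. As we check in Section \ref{fixed},
\begin{equation}\label{HL}
0\le H\le L,\qquad H=L-\tfrac12\log(1+L)+O(1).
\end{equation}
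In particular, both theorems remain true with $\log(A/u)$ in place of $H$.

We begin with a fixed metric.

\begin{theorem}\label{thm1}
Let $(M,g)$ be a Riemannian manifold.

$\operatorname{(a)}$ Assume $|Rm|\le K$. If $\partial_tu=\Delta u$ and $0<u\le A$ in $M\times(0,T]$, then
\[
(u_{ij})\le u\bigg(\sqrt{\frac Ht}+C\sqrt K\bigg)^2\quad\text{in } M\times(0,T].
\]

$\operatorname{(b)}$ Let $0<r\le R$. Assume $|Rm|\le r^{-2}$ in $B(x_0,r)$ and $Ric\ge -r^{-2}$ in $B(x_0,R)$. If $\partial_tu=\Delta u$ and $0<u\le A$ in $Q_{R,T}(x_0,t_0)$, then
\begin{equation}\label{main}
(u_{ij})\le u\bigg(\max\bigg\{\sqrt{\frac HT},\ \frac{2H}R\bigg\}+\frac Cr\bigg)^2\quad\text{at }(x_0,t_0).
\end{equation}
\end{theorem}

By the Cauchy inequality, Part (a) gives the first bound in \eqref{HZ} with $1$ in place of $5$ and with $B=CK$. If $|Rm|\le K$ in $B(x_0,R)$, Part (b) gives
\[
(u_{ij})\le Cu\Big(\frac LT+\frac{1+L^2}{R^2}+K\Big)\quad\text{in }Q_{R/2,T/2}(x_0,t_0).
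\]
Thus the square of the logarithm is needed only in the term $R^{-2}$, and the curvature term needs no logarithm.

The theorem is sharp for every value of $u/A$, $R$ and $T$. In $\mathbb R^n$, equality is attained in Part (a), and \eqref{main} with $r=R$ determines the supremum of $\sqrt{u_{11}/u}$ up to an additive $C/R$. The extremal examples have $\nabla u=0$, so the resulting bounds for $\nabla^2\log u$ are equally sharp. The term $C\sqrt K$ cannot be dropped from Theorem \ref{thm1}, although we do not determine the best $C$. The bound on $Rm$ near $x_0$ cannot be replaced by Ricci flatness, or by a lower bound on the sectional curvature alone. These claims are proved in Remarks \ref{sharp} and \ref{curv}.

Along the Ricci flow the same bounds hold, and no curvature assumption is needed outside the thin cube $Q_{r,T}$.

\begin{theorem}\label{thm2}
Let $g(t)$ be a family of metrics on $M$ with $\partial_tg=-2Ric$.

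$\operatorname{(a)}$ Assume $|Rm|\le K$ in $M\times(0,T]$. If $\partial_tu=\Delta u$ and $0<u\le A$ there, then
\[
(u_{ij})\le u\bigg(\sqrt{\frac Ht}+C\sqrt K\bigg)^2\quad\text{in } M\times(0,T].
\]

$\operatorname{(b)}$ Let $0<r\le R$. Assume $|Rm|\le r^{-2}$ in $Q_{r,T}(x_0,t_0)$. If $\partial_tu=\Delta u$ and $0<u\le A$ in $Q_{R,T}(x_0,t_0)$, then \eqref{main} holds.
\end{theorem}

Let us describe the method. We follow the Hessian only for a short time $\tau$ before $t_0$. Over that time, $u_{\xi\xi}/u$ is essentially the second moment of a one-dimensional Brownian motion weighted by $u$. For the rest of the cube we use a gradient estimate, which needs much less curvature control. In joining the two pieces one must avoid losing a multiple of $\log L$, the entropy of the direction in which the Brownian path travels. We bound this entropy by the defect of the estimate itself, and then absorb it.

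Several tools come from earlier work. The substitution $u=\Psi(z)$ is that of Bakry and Ledoux \cite{BL} and Bamler \cite{Ba}. The moment identity is a variant of the second order Bismut formulas used in \cite{EL} and \cite{CY}. Riccati inequalities along the weighted Brownian motion appear in \cite{ES}. Integration by parts was used to remove $\nabla Ric$ in \cite{QZ}. Lifting to the tangent space is the standard way to deal with collapsing; see \cite{HW} for a related use.

Section \ref{fixed} contains the proof of Theorem \ref{thm1} and the examples. Section \ref{flow} contains the proof of Theorem \ref{thm2}.

\section{Heat Equations with a Fixed Metric}\label{fixed}

We start with \eqref{HL}. Recall the Mills inequalities
\begin{equation}\label{mills}
z\le\varphi(z)/\Psi(z)\le z+1/z\qquad(z>0).
\end{equation}
For $a=2\Psi(z)$ they give
\[
z^2/2\le\cH(a)\le(z^2+1)/2,\qquad \log(1/a)=z^2/2+\log(1+z)+O(1).
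\]
This proves the second part of \eqref{HL}. The function $J(a)=a\cH(a)$ satisfies
\[
J'(a)=\frac{z^2-1}2,\qquad J''(a)=-\frac z{2\varphi(z)}\ge-\frac1a.
\]
Hence $a\log(1/a)-J(a)$ is concave. It vanishes at $0$ and $1$, which proves the first part.

Now assume the hypotheses of Theorem \ref{thm1}(b). We take $A=1$ and $t_0=T$. After decreasing $T$ slightly, we may assume that $u$ is smooth up to $t=0$. By scaling, we take $r=1$ unless $r$ is displayed. Write $\square=\partial_t-\Delta$, and let $d$ be the distance to $x_0$. The Laplacian comparison theorem gives
\begin{equation}\label{dist}
\square d\ge-C\qquad\text{where } 1/4\le d<R.
\end{equation}
Inequalities involving $d$ are understood in Calabi's barrier sense, which suffices for the maximum principle.

We use the local Li--Yau estimate \cite[Theorem 1.2]{LY} in the following form. If $v$ is a positive solution in $B(x,\rho)\times(0,t]$, $Ric\ge-1$ on this ball, $\rho\le1$ and $0<\epsilon\le1/2$, then
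\begin{equation}\label{LY}
(1-\epsilon)\frac{|\nabla v|^2}v-v_t\le Cv\Big(\frac1{\epsilon\rho^2}+\frac1t\Big)\quad\text{at }(x,t).
\end{equation}

The first two lemmas concern first derivatives.

\begin{lemma}\label{bern}
Let $\mu\ge4$. Where $d\le R-1/\mu$, we have
\[
|u_t|+|\nabla u|^2/u\le C(\mu^2+1/t).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $\gamma=(\mu^2+1/t)^{-1/2}\chi(\mu(R-d))$. Then $\gamma\le1$, $|\nabla\gamma|\le C$ and, by \eqref{dist}, $\gamma\square\gamma\le C$. Bochner's formula, $\square u_t=0$ and $u_t^2\le n|\nabla^2u|^2$ give
\[
\square(\gamma^4u_t^2)\le C\gamma^2|\nabla^2u|^2,\qquad
\square(\gamma^2|\nabla u|^2)\le-\gamma^2|\nabla^2u|^2+C|\nabla u|^2 .
\]
Since $\square u^2=-2|\nabla u|^2$, the function $c\gamma^4u_t^2+\gamma^2|\nabla u|^2+Cu^2$ is a subsolution. It is therefore at most $C$, which bounds $u_t$. Now apply \eqref{LY} with $\epsilon=1/2$ and $\rho=1/\mu$.
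\end{proof}

\begin{lemma}\label{grad}
At every point of $Q_{R,T}(x_0,T)$ with $d\le R/2$,
\[
\frac{|\nabla u|}u\le\max\bigg\{\sqrt{\frac{H+C}t},\ \frac{2H}{R-\max\{d,r/2\}}\bigg\}+\frac Cr .
\]
\end{lemma}

\begin{proof}
Let $r=1$. Fix such a point $(x_1,t_1)$, and let $u_1$ and $\rho\ge1/2$ be the values there of $u$ and $R-\max\{d,1/2\}$. Define $v$, $z$ and $I$ by
\[
v=(u+u_1^2)/20=\Psi(z),\qquad I=\varphi(z),
\]
and put $z_1=z(x_1,t_1)$. Since $v(x_1,t_1)^2\le v\le1/10$, we have $1\le z\le z_0:=Cz_1$. Also $z_1^2=2\cH(u_1)+O(1)$ and $u_1\le Cz_1^{-2}$. With a constant $C_1\ge4$ to be chosen, set
\[
\mu=\max\Big\{\frac{z_1}{\sqrt{2t_1}},\frac{z_1^2}\rho\Big\}+C_1,\qquad
\theta=\frac{z_1^2}{2\mu^2}<t_1,\qquad \epsilon_1=\frac1\mu+\frac1{z_1^2}.
\]
We move the origin of time so that the given point becomes $(x_1,\theta)$, and work in $\{d\le R-1/\mu,\ 0\le t\le\theta\}$. Put $W=2t|\nabla z|^2-1$. It suffices to prove
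\begin{equation}\label{Wgoal}
W(x_1,\theta)\le C\epsilon_1 .
\end{equation}
Indeed, \eqref{mills} then gives, at that point,
\[
\frac{|\nabla u|}u=(1+u_1)\frac Iv|\nabla z|\le\mu(1+C\epsilon_1)
\le\max\Big\{\frac{z_1+C/z_1}{\sqrt{2t_1}},\frac{z_1^2+C}\rho\Big\}+C,
\]
which is the assertion.

\emph{A subsolution.} Write $\omega=|\nabla z|^2$ and $D=-\Delta z$. The chain rule and Bochner's formula give
\begin{gather*}
v_t=I(D+z\omega),\qquad \square I=I\omega,\qquad \square(zI)=2zI\omega,\\
\square(I\omega)=-I\big(\omega^2+2|\nabla^2z|^2+2Ric(\nabla z,\nabla z)\big).
\end{gather*}
Consequently $2tv_t-zI=I(2tD+zW)$, and
\[
\square(2tv_t-zI)=2ID,\qquad
\square(\sqrt t\,IW)\le I\Big(-\frac{W^2}{2\sqrt t}-\frac4nt^{3/2}D^2+4t^{3/2}\omega\Big).
\]
Consider
\[
G=t(2tv_t-zI)+\sqrt t\,IW-5nt^{3/2}I .
\]
Then
\[
I^{-1}\square G\le zW+4tD-\tfrac4nt^{3/2}D^2-\tfrac{15}2n\sqrt t .
\]
Let $\alpha=z/(\sqrt t+zt)$, so that $\alpha\le\min\{z_0/\sqrt t,1/t\}$. The definition of $G$ gives
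\[
zW=\alpha\big(G/I-2t^2D+5nt^{3/2}\big)\le\alpha G/I+2t|D|+5n\sqrt t .
\]
Since $6t|D|-\frac4nt^{3/2}D^2\le\frac94n\sqrt t$, we get $\square G\le\alpha G$. Hence $\widetilde G=\mu e^{-2z_0\sqrt t}G$ is a subsolution where it is positive. It vanishes at $t=0$. By Lemma \ref{bern} for $v$, and since $I\ge v$,
\[
\widetilde G\le C(1+\mu^2t)^{3/2}\qquad\text{where }d=R-1/\mu .
\]

\emph{A barrier.} Let $\eta$ be smooth and convex, constant on $[0,1/4]$, with $\eta(d)=d$ for $d\ge1/2$. By \eqref{dist}, we can fix $C_2$ so that $\varrho=R-1/\mu-\eta(d)-C_2t$ satisfies $\square\varrho\le0$ and $|\nabla\varrho|\le1$. With $t'=t+\mu^{-2}$, put
\[
\psi=\frac{\mu^3}{\sqrt{4\pi t'}}\int_0^\infty s^3e^{-(s+\varrho)^2/4t'}\,ds .
\]
As a function of $(\varrho,t)$ this solves the one-dimensional heat equation, and it is decreasing and convex in $\varrho$. So $\square\psi\ge0$. Where $d=R-1/\mu$ we have $\varrho\le0$, and hence $\psi\ge c(1+\mu^2t)^{3/2}$. The maximum principle yields $\widetilde G\le C\psi$.

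The inequality $-(s+\varrho)^2/4t'\le\mu^2t'-\mu(s+\varrho)$ shows that
\[
\psi(x_1,\theta)\le Cz_1^{-1}\exp(\mu^2\theta-\mu\rho+C_2\mu\theta).
\]
We have $\mu^2\theta=z_1^2/2$, $\mu\rho\ge z_1^2+C_1\rho$, $\mu\theta\le\rho/2$ and $z_0\sqrt\theta\le C\mu\theta$. For $C_1$ large, it follows that
\begin{equation}\label{psi}
e^{2z_0\sqrt\theta}\,\psi\le CI/z_1\quad\text{at }(x_1,\theta).
\end{equation}
Thus $\mu G\le CI/z_1$ there. Dividing by $\mu\sqrt\theta I=z_1I/\sqrt2$, we obtain
\[
W+\sqrt\theta\,(2\theta v_t/I-z_1)-5n\theta\le Cz_1^{-2}.
\]
We may assume $W\ge0$ at this point. By \eqref{LY} with $\epsilon=1/\mu$ on $B(x_1,1/2)$, and by $I\ge zv$,
\[
\frac{2\theta v_t}I-z_1\ge z_1\Big[\Big(1-\frac1\mu\Big)(1+W)-1\Big]-C\,\frac{\mu\theta+1}{z_1}
\ge z_1\Big(\frac W2-C\epsilon_1\Big).
\]
Also $\theta\le z_1\sqrt\theta\,\epsilon_1$. Therefore $W+z_1\sqrt\theta\,(W/2-C\epsilon_1)\le C\epsilon_1$, and \eqref{Wgoal} follows.
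\end{proof}

Next we transplant a neighborhood of $x_0$ to the torus $\mathbb T=\mathbb R^n/\mathbb Z^n$. Let $g_E$ be its flat metric and $\BB_\rho$ the flat ball of radius $\rho$ about $0$. We allow the new metric to depend on time, so that the next three lemmas can also be used in Section \ref{flow}.

\begin{lemma}\label{torus}
There are $\rho_0,\theta_0\in(0,1/20]$, depending only on $n$, with the following property. For $\theta\le\min\{T,\theta_0\}$, there are smooth metrics $\tilde g(t)$ on $\mathbb T$, $t\in[T-\theta,T]$, with
\begin{equation}\label{geom}
\tfrac12g_E\le\tilde g\le2g_E,\qquad |\partial_x\tilde g|+|\partial_t\tilde g|+|Rm_{\tilde g}|\le C,
\end{equation}
and a map $\pi:\BB_{4\rho_0}\to M$ with $\pi(0)=x_0$, $d\circ\pi<1/2$ and $\pi^*g=\tilde g$. Moreover, suppose that $w$ solves the heat equation in $\BB_{3\rho_0}\times[T-\theta,T]$, vanishes initially, and satisfies $|w|\le1$. Then
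\begin{equation}\label{tiny}
|w|+|\nabla w|+|\nabla^2w|\le Ce^{-c/\theta}\quad\text{in }\BB_{\rho_0}\times[T-\theta/2,T].
\end{equation}
\end{lemma}

\begin{proof}
Pull $g$ back by $\exp_{x_0}$ to a ball of radius $c$ in $T_{x_0}M$. The resulting metric has $|Rm|\le1$ and injectivity radius $c$ at the center. By the theorem of Jost and Karcher \cite{JK}, such a metric has harmonic coordinates on a ball $\BB_{6\rho_0}$ of definite size, in which $\frac34g_E\le g\le\frac43g_E$ and $\|g\|_{C^{1,1/2}}\le C$. These coordinates define $\pi$. Put
\[
\tilde g=\chi\,\pi^*g+(1-\chi)g_E,
\]
where the cutoff function $\chi$ equals $1$ on $\BB_{4\rho_0}$ and is supported in $\BB_{5\rho_0}$. The second derivatives of a metric enter $R_{ijkl}$ linearly and with constant coefficients. Hence $\tilde R_{ijkl}=\chi R_{ijkl}+O(1)$, which proves \eqref{geom}.

For $x_1\in\BB_{2\rho_0}$ and $\mu\ge1$, compare $\pm w$ with the supersolution
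\[
2e^{-\mu\rho_0/\sqrt n+C\mu^2(t-T+\theta)}\sum_i\cosh\mu(x^i-x_1^i).
\]
The choice $\mu=c/\theta$ gives $|w|\le Ce^{-c/\theta}$ in $\BB_{2\rho_0}$. In harmonic coordinates the equation reads $w_t=g^{ij}\partial_i\partial_jw$. Interior Schauder estimates at scale $c\sqrt\theta$ now give \eqref{tiny}, since powers of $\theta$ are absorbed by decreasing $c$.
\end{proof}

For the next two lemmas we work on $\mathbb T$, with metrics satisfying \eqref{geom} and the backward time $s=T-t\in[0,\theta]$, $\theta\le1$. Write $\partial_s\tilde g=2S$ and $\sigma=\operatorname{tr}S$. Let $\nabla_s$ be the metric time derivative, given on vector fields by $\partial_s+S$.

Let $X_s$ be the diffusion with generator $\Delta_{\tilde g}$ starting from $0$, under a probability $\PP$. Fix a unit vector $\xi$ at the point $0$ and time $s=0$, and let $\xi_s$ be its isometric stochastic parallel transport \cite{ACT}. The $\xi$-component $\beta_s$ of the antidevelopment of $X$ is a real Brownian motion of variance $2s$. For a tensor $F$, It\^o's formula says that $F(\xi_s,\dots,\xi_s)$ has drift $((\nabla_s+\Delta)F)(\xi_s,\dots,\xi_s)$. Its covariation with $\beta$ has rate $2(\nabla_{\xi_s}F)(\xi_s,\dots,\xi_s)$. The density $p=e^q$ of $X_s$ solves $(\partial_s-\Delta+\sigma)p=0$.

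Let $v=e^f$ be a smooth positive solution of the heat equation $(\partial_s+\Delta)v=0$. Put $v_0=v(0,0)$ and
\[
h=\nabla^2v(\xi,\xi)/v_0,\qquad d\QQ=\frac{v(X_\theta,\theta)}{v_0}\,d\PP .
\]
\emph{The letter $E$ denotes expectation under $\QQ$}, and functions are evaluated at $(X_s,s)$. By Girsanov's theorem, $X$ has the additional drift $2\nabla f$ under $\QQ$, and its density is $m=pv/v_0$. For a smooth function $F$,
\begin{equation}\label{two}
\frac d{ds}EF=E(\partial_s+\Delta+2\nabla f\cdot\nabla)F=E(\partial_s-\Delta-2\nabla q\cdot\nabla)F .
\end{equation}
Set
\[
y(s)=E|\nabla f|^2,\qquad k(s)=E|\nabla q|^2,\qquad e(s)=E(\Delta v/v).
\]
Integration by parts gives
\begin{equation}\label{eyk}
e=y+E\Delta f=k+E\Delta q=-E\langle\nabla f,\nabla q\rangle .
\end{equation}

\begin{lemma}\label{mom}
Suppose $|\nabla f|\le\Lambda$ and $\varepsilon:=\Lambda^2\theta\ge1$. Then, for $0<s\le\theta$,
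\begin{gather}
\frac d{ds}E[\beta_s\nabla_{\xi_s}f]=2h+O(\varepsilon),\qquad
\frac d{ds}E\beta_s^2=2+4E[\beta_s\nabla_{\xi_s}f],\label{mom1}\\
e(s)=e(0)+O(\varepsilon),\qquad k(s)\le e(0)+\frac n{2s}+C\varepsilon .\label{mom2}
\end{gather}
\end{lemma}

\begin{proof}
Note that $\Lambda\ge1$. By \eqref{two} and Bochner's formula,
\begin{align}
y'&=2E\big[|\nabla^2f|^2+(Ric-S)(\nabla f,\nabla f)\big],\label{yprime}\\
k'&=-2E\big[|\nabla^2q|^2+(Ric+S)(\nabla q,\nabla q)+\langle\nabla\sigma,\nabla q\rangle\big].\notag
\end{align}
The first identity gives $\int_0^\theta E|\nabla^2f|^2\,ds\le C\Lambda^2$. In the second we use
\[
-E\langle\nabla\sigma,\nabla q\rangle=E\big[\sigma(\Delta q+|\nabla q|^2+\langle\nabla f,\nabla q\rangle)\big].
\]
Completing the square in $\Delta q$ and using \eqref{eyk}, we find
\begin{equation}\label{kprime}
k'\le-\frac2n\Big(k-e+\frac n2E\sigma\Big)^2+C(k+\Lambda^2).
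\end{equation}
Since $|e|\le\Lambda\sqrt k$, we have $k'\le-k^2/n$ whenever $k\ge C\Lambda^2$. Hence
\begin{equation}\label{kcrude}
k\le C\Lambda^2+n/s .
\end{equation}

Let $\Pi(x,s)=E_\PP[\xi_s\otimes\xi_s\,|\,X_s=x]$, so that $|\Pi|\le1$. By It\^o's formula, $(\nabla_s-\Delta+\sigma)(p\Pi)=0$ in the sense of distributions. Thus $\Pi$ is smooth for $s>0$, and $(\nabla_s-\Delta-2\nabla_{\nabla q})\Pi=0$. By \eqref{two}, $\frac d{ds}E|\Pi|^2=-2E|\nabla\Pi|^2$, and so $\int_0^\theta E|\nabla\Pi|^2\,ds\le1/2$.

With $\mathcal R=(Rm,S)$, the commutation formulas have the form
\[
(\nabla_s+\Delta)\nabla v=(Ric-S)(\nabla v),\qquad
(\nabla_s+\Delta)\nabla^2v=\mathcal R*\nabla^2v+\nabla\mathcal R*\nabla v .
\]
Put $h(s)=E[\nabla^2v(\xi_s,\xi_s)/v]$. Then
\[
h'(s)=v_0^{-1}\int p\,\langle\Pi,\mathcal R*\nabla^2v+\nabla\mathcal R*\nabla v\rangle .
\]
We integrate by parts to remove the derivative from $\mathcal R$, and get
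\[
|h'(s)|\le CE\big[|\nabla^2f|+\Lambda^2+\Lambda|\nabla q|+\Lambda|\nabla\Pi|\big].
\]
The bounds above show that $|h(s)-h|\le C(\Lambda\sqrt\theta+\Lambda^2\theta)\le C\varepsilon$. Summing over an orthonormal basis of vectors $\xi$ gives the first part of \eqref{mom2}.

Under $\PP$, the drift of $\beta_s\nabla_{\xi_s}v$ is $2\nabla^2v(\xi_s,\xi_s)+\beta_s(Ric-S)(\nabla v,\xi_s)$. The drift of $\beta_s^2v$ is $2v+4\beta_s\nabla_{\xi_s}v$. Since $E|\beta_s|\le2\Lambda\theta+\sqrt{2\theta}$, this proves \eqref{mom1}.

Finally, by \eqref{kprime} and \eqref{kcrude}, the function $\bar k=k-e(0)-C\varepsilon$ satisfies $\bar k'\le-\frac2n\bar k_+^2+C\varepsilon/s$. For $C'$ large and any $s_1>0$, the function $\frac n{2(s-s_1)}+C'\varepsilon$ is a supersolution on $s>s_1$. Letting $s_1\to0$ completes the proof.
\end{proof}

\begin{lemma}\label{ent}
In Lemma \ref{mom}, suppose also that $\theta=2\tau$ and $\Lambda\tau\le1$. At $(X_\tau,\tau)$, let $\tilde d$ be the distance to $0$, and put
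\[
j=\log(v/v_0),\qquad N=-\log(\tau^{n/2}m).
\]
Then
\begin{equation}\label{ent1}
EN_+\le\tau y(\tau)-Ej+C.
\end{equation}
Moreover, there is $\rho_1=\rho_1(n)>0$ such that
\begin{equation}\label{ent2}
\frac{\tilde d^{\,2}}{4\tau}-j\le N+C\qquad\text{whenever }\tilde d\le\rho_1 .
\end{equation}
\end{lemma}

\begin{proof}
Now $\varepsilon\le2/\tau$. By \eqref{eyk}, \eqref{mom2} and \eqref{yprime}, the function $\bar y=y-e(0)$ satisfies $\bar y'\ge\bar y^2/n-C/\tau^2$ on $[0,2\tau]$. It is finite on this whole interval, so
\begin{equation}\label{ye}
|y(\tau)-e(0)|\le C/\tau .
\end{equation}
By \eqref{two} and \eqref{mom2},
\[
\frac d{ds}\Big(-Eq-\frac n2\log s\Big)=k+E\sigma-\frac n{2s}\le e(0)+\frac C\tau .
\]
The function in parentheses has upper limit at most $C$ as $s\to0$. Indeed, with $|x|$ the flat distance to $0$, Jensen's inequality gives
\[
-E\log m\le s^{-1}E|X_s|^2+\log\int e^{-|x|^2/s}\le C(1+\Lambda^2s)+\frac n2\log s,
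\]
while $E(\log m-q)\to0$. Since $N=-q-\frac n2\log\tau-j$, integration and \eqref{ye} give $EN\le\tau y(\tau)-Ej+C$.

At time $\tau$, \eqref{eyk}, \eqref{mom2} and \eqref{ye} give $E|\nabla\log m|^2=y+k-2e\le C/\tau$. Apply the Gagliardo--Nirenberg inequality
\[
\int F^{2+4/n}\le C\Big(\int|\nabla F|^2+F^2\Big)\Big(\int F^2\Big)^{2/n}
\]
to $F=\sqrt m$. It yields $E\exp(-2N/n)\le C$. Hence $EN_-\le C$, and \eqref{ent1} follows.

Inequality \eqref{ent2} says that $p\le C\tau^{-n/2}e^{-\tilde d^2/4\tau}$ near $0$. By \eqref{geom} and Cheeger's lemma, the injectivity radius is at least $c$. On a small fixed ball, the distance $\tilde d$ to $0$ at time $s$ therefore satisfies $(\partial_s-\Delta)\tilde d^2=-2n+O(\tilde d^2)$. For
\[
\Gamma=(4\pi s)^{-n/2}\exp\big(-\tilde d^2/4s+a\tilde d^2+bs\big)
\]
we compute
\[
\Gamma^{-1}(\partial_s-\Delta)\Gamma=b-2na+2a\tilde d^2/s-4a^2\tilde d^2+(a+1/s)\,O(\tilde d^2).
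\]
Choose $a$, and then $b$, large. For a cutoff function $\chi$ equal to $1$ near $0$, we get $(\partial_s-\Delta+\sigma)(\chi\Gamma)\ge-Ce^{-c/s}$. Integrate this against any nonnegative solution $w$ of $(\partial_s+\Delta)w=0$ on $[0,\tau]$. The integrals of $w$ at different times are comparable, so at time $\tau$
\[
\int pw=w(0,0)\le\int(\chi\Gamma+Ce^{-c/\tau})\,w .
\]
Since $w(\cdot,\tau)\ge0$ is arbitrary, $p\le\chi\Gamma+Ce^{-c/\tau}$. This proves \eqref{ent2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf Part (a).} Apply Part (b) at $(x,t)$ with $T=t$ and $r^{-2}=CK+\epsilon$. Then let $R\to\infty$ and $\epsilon\to0$.

\medskip
{\bf Part (b).} Put $u_0=u(x_0,T)$. From now on $H$ and $L$ denote the values at $(x_0,T)$, and $\xi$ is a unit vector there. We may assume $H>0$, since otherwise $u$ has a maximum at this point.

\emph{Step 1. Short times.} We claim that there is $c_1=c_1(n)\in(0,\theta_0]$ such that
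\begin{equation}\label{short}
\frac{u_{\xi\xi}}{u_0}\le\frac H\theta+C(1+H)\qquad\text{if }\theta\le T\text{ and }\theta(1+H)\le c_1 .
\end{equation}
On the torus of Lemma \ref{torus}, let $0<\tilde u\le1$ be a smooth solution that equals $u\circ\pi$ on $\BB_{3\rho_0}$ at time $T-\theta$. Let $\tilde u_0$ be its value at $(0,T)$. By \eqref{HL}, $1+L\le Cc_1/\theta$. So for $c_1$ small, \eqref{tiny} gives
\begin{equation}\label{close1}
|\tilde u_0-u_0|+|\tilde u_{\xi\xi}-u_{\xi\xi}|\le Ce^{-c/\theta}\le\theta u_0/2 .
\end{equation}

Take $v=\tilde u+u_0$, so that $u_0\le v\le2$ and $v_0\le3u_0$. Let $t'=\theta-s$ be the elapsed time. As in \cite{Ha}, the function $t'e^{-Ct'}|\nabla v|^2/v-v\log(2/v)$ is a subsolution. Hence $|\nabla f|^2\le C(1+H)/(\theta-s)$. Applying Lemma \ref{mom} on $[0,(s+\theta)/2]$, we find
\[
\frac{d^2}{ds^2}E\beta_s^2=8h+O\Big(\frac{(1+H)\theta}{\theta-s}\Big).
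\]
Taylor's formula gives $E\beta_\theta^2-2\theta=4\theta^2h+O((1+H)\theta^2)$. We multiply by $v_0$ and use $E_\PP(\beta_\theta^2-2\theta)=0$ to get
\[
\tilde u_{\xi\xi}\le\frac1{4\theta^2}E_\PP\big[(\beta_\theta^2-2\theta)U\big]+C(1+H)u_0,
\]
where $U$ is the initial value of $\tilde u$ at $X_\theta$.

We have $0\le U\le1$ and $E_\PP U=\tilde u_0$. Among such random variables, the expectation is largest for the indicator of $\{|\beta_\theta|>z\sqrt{2\theta}\}$, where $2\Psi(z)=\tilde u_0$. Its value is then $4\theta z\varphi(z)$. Therefore
\[
\tilde u_{\xi\xi}\le J(\tilde u_0)/\theta+C(1+H)u_0 .
\]
Since $|J'|\le C(1+H)$ between $u_0$ and $\tilde u_0$, \eqref{short} follows from \eqref{close1}.

\emph{Step 2. Reduction of the remaining case.} Let $\delta=\delta(n)>0$ be small. Below, $C$ is independent of $\delta$, while $C_\delta$ may depend on it. Put
\[
\Lambda=\max\bigg\{\sqrt{\frac HT},\ \frac{2H}R,\ \frac1\delta,\ \sqrt{\frac2{c_1}}\bigg\},\qquad
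T_1=\frac H{\Lambda^2}\le T,\qquad R_1=\frac{2H}\Lambda\le R .
\]
It suffices to prove
\begin{equation}\label{goal}
u_{\xi\xi}/u_0\le\Lambda^2+C_\delta\Lambda .
\end{equation}
If $T_1(1+H)\le c_1$, then $H\le\Lambda$, and \eqref{goal} follows from \eqref{short} with $\theta=T_1$. Otherwise $H(1+H)>c_1\Lambda^2\ge2$. With $c_2=\sqrt{c_1/2}$, we then have
\[
H\ge1,\qquad H/\Lambda=\Lambda T_1=R_1/2\ge c_2 .
\]
Set
\[
\tau=\delta/\Lambda,\qquad \kappa=\tau/T_1\le\delta/c_2\le1/4 .
\]

The solution $w=u_0^2+(1-u_0^2)u$ satisfies $\cH(w)\le2L\le CH$. Its value $w_0$ at $(x_0,T)$ lies between $u_0$ and $u_0(1+u_0)$. By Lemma \ref{grad}, $|\nabla\log w|\le C\Lambda$ for $d\le1/2$ and $t\ge T-2\tau$.

Use Lemma \ref{torus} with $\theta=2\tau$, and write $w$ for $w\circ\pi$. Testing the equation of $\log w$ against a fixed cutoff function shows that a spatial average of $\log w$ has time derivative $O(\Lambda^2)$. Hence $|\log(w/w_0)|\le C\Lambda$ on $\BB_{4\rho_0}$ for $0\le s\le2\tau$.

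Let $\chi$ be a cutoff function equal to $1$ on $\BB_{3\rho_0}$ and supported in $\BB_{4\rho_0}$. Let $v=e^f$ be the solution on $\mathbb T$ with $\log(v/w_0)=\chi\log(w/w_0)$ at $s=2\tau$. By the maximum principle,
\[
|\nabla f|\le C\Lambda,\qquad |\log(v/w_0)|\le C\Lambda .
\]
For $\delta$ small, \eqref{tiny} gives, on $\BB_{\rho_0}$ and for $0\le s\le\tau$,
\begin{equation}\label{close2}
\sum_{i=0}^2|\nabla^i(v-w)|\le Cw_0e^{C\Lambda-c\Lambda/\delta}\le e^{-\Lambda}\min\{v,w\}.
\end{equation}
Also $u_0\le e^{-c_2\Lambda}$. So \eqref{goal} reduces to
\begin{equation}\label{goal2}
h\le\Lambda^2+C_\delta\Lambda,
\end{equation}
where $h=\nabla^2v(\xi,\xi)/v_0$. We may assume $h\ge\Lambda^2$.

Lemmas \ref{mom} and \ref{ent} apply to $v$, with $C\Lambda$ in place of $\Lambda$, because $\delta\Lambda\ge1$ and $C\delta\le1$. Besides $j$ and $N$, we use the random variables
\[
\lambda=|\nabla f|(X_\tau,\tau),\quad Z=\frac{|\beta_\tau|}{2\tau},\quad
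Y=(1-\kappa)\lambda+\kappa Z,\quad \zeta=2\Lambda\tau Z-\Lambda^2\tau-j .
\]
By \eqref{mom1},
\begin{equation}\label{Zmom}
EZ^2=h+O(1/\tau),\qquad E[\lambda Z]\ge h-C/\tau .
\end{equation}
Moreover $Ee^\zeta=E_\PP\,e^{\Lambda|\beta_\tau|-\Lambda^2\tau}\le2$, so $E\zeta_+\le2$.

\emph{Step 3. A pointwise bound for $Y$.} Let $\cG$ be the event
\[
X_\tau\in\BB_{\rho_0},\qquad \tilde d\le\min\{\rho_1,c_2\},\qquad j\le L/2 .
\]
Under $\QQ$, each coordinate of $X_\tau$ is the sum of a term $O(\delta)$ and a martingale term of variance $O(\tau)$. Likewise, $j$ is the sum of $\int_0^\tau|\nabla f|^2ds=O(\delta\Lambda)$ and a martingale term of variance $O(\Lambda)$. Since $L\ge c_2\Lambda$, Chebyshev's inequality gives $\QQ(\cG^c)\le C/\Lambda$ for $\delta$ small.

We now work on $\cG$. There $d(x_0,\pi(X_\tau))\le\tilde d\le R_1/2$. By \eqref{close2}, $\log(1/w)\le L-j+1$ at $(X_\tau,\tau)$. Since $j\le L/2$, \eqref{HL} gives $\cH(w)\le H-j+C$ at this point. Apply Lemma \ref{grad} to $w$ in $Q_{R_1,T_1}(x_0,T)$, with $r=2\delta$. Together with \eqref{close2}, it yields
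\begin{equation}\label{lam}
\lambda\le\max\bigg\{\sqrt{\frac{H_*}{T'}},\ \frac{2H_*}\rho\bigg\}+C_\delta,
\end{equation}
where
\[
H_*=H-j+C>0,\qquad T'=T_1-\tau,\qquad \rho=R_1-\max\{\tilde d,\delta\}\ge\Lambda T_1 .
\]
Recall that $\delta=\Lambda\tau$. By \eqref{ent2},
\[
\Lambda^2T'+H_*-\Lambda\rho=\Lambda\max\{\tilde d,\delta\}-\Lambda^2\tau-j+C
\le\frac{\tilde d^{\,2}}{4\tau}-j+C\le N+C .
\]
It follows that
\[
\frac{2H_*}\rho\le\frac{2H_*}{\Lambda^2T'+H_*}\Big(\Lambda+\frac{N_++C}\rho\Big)
\le\sqrt{\frac{H_*}{T'}}+\frac{2N_+}{\Lambda T_1}+C .
\]
By the arithmetic-geometric mean inequality and the definition of $\zeta$,
\[
(1-\kappa)\sqrt{\frac{H_*}{T'}}\le\frac{(1-\kappa)\Lambda}2+\frac{H_*}{2\Lambda T_1}
=\Lambda-\kappa Z+\frac{\zeta+C}{2\Lambda T_1}.
\]
Substituting in \eqref{lam}, we obtain
\begin{equation}\label{Ybound}
Y\le\Lambda+\frac{2N_+}{\Lambda T_1}+C\zeta_++C_\delta\qquad\text{on }\cG .
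\end{equation}

\emph{Step 4. Absorption.} Put $D_\pm=E(Y^2-\Lambda^2)_\pm$. By Girsanov's theorem, $Y\le C\Lambda+|\widetilde Z|$, where $\widetilde Z$ is a centered Gaussian variable of variance $1/(2\tau)$ under $\QQ$. In particular $D_\pm$ are finite. Treating the event $|\widetilde Z|>\Lambda$ separately and using \eqref{Ybound}, we get
\begin{equation}\label{Dplus}
\begin{aligned}
D_+&\le C\Lambda\,E\big[(Y-\Lambda)_+1_{\cG}\big]+C\Lambda^2\QQ(\cG^c)+C/\tau\\
&\le CT_1^{-1}EN_++C_\delta\Lambda .
\end{aligned}
\end{equation}

It remains to bound $EN_+$ by $D_+$. By \eqref{Zmom}, for a suitable $C$,
\[
V:=E\lambda^2-h+C/\tau\ge E(\lambda-Z)^2 .
\]
Expanding $Y^2$ and using \eqref{Zmom} and $(1-\kappa)^2\ge1/2$, we find $EY^2\ge h+V/2-C/\tau$. That is,
\begin{equation}\label{defect}
(h-\Lambda^2)+V/2+D_-\le D_++C/\tau .
\end{equation}
The three terms on the left are nonnegative. Since $|Z-Y|\le|Z-\lambda|$ and $(Y-\Lambda)^2\le|Y^2-\Lambda^2|$, we deduce
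\[
E(Z-\Lambda)^2\le2V+2D_-+2D_+\le6D_++C/\tau .
\]
Now $j=\tau Z^2-\tau(Z-\Lambda)^2-\zeta$ and $y(\tau)=E\lambda^2$. So \eqref{ent1} and \eqref{Zmom} give
\[
EN_+\le\tau V+\tau E(Z-\Lambda)^2+C\le8\tau D_++C .
\]
By \eqref{Dplus}, $D_+\le C\kappa D_++C_\delta\Lambda$. We finally fix $\delta$ so small that $C\kappa\le1/2$. Then $D_+\le C_\delta\Lambda$, and \eqref{defect} gives \eqref{goal2}.
\end{proof}

\begin{remark}\label{sharp}
We verify the sharpness in $\mathbb R^n$. Given $a=2\Psi(z)\in(0,1)$ and $\theta>0$, put $b=z\sqrt{2\theta}$ and
\[
u(x,t)=\Psi\Big(\frac{b-x^1}{\sqrt{2t}}\Big)+\Psi\Big(\frac{b+x^1}{\sqrt{2t}}\Big).
\]
Then $0<u<1$. At $(0,\theta)$ we have $u=a$, $\nabla u=0$ and $u_{11}/u=H/\theta$. This is equality in Part (a).

For Part (b), one choice is $\theta=T$. Another is $b=R$. In that case $u$ extends by zero to a solution in $\{|x^1|<R\}$ for $t\le0$, and at $(0,\theta)$
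\[
u_{11}/u=2Hz^2/R^2\ge2H(2H-1)/R^2 .
\]
The positive solutions $(1-\epsilon)u+\epsilon a$ have the same value there. Hence, for all $a$, $R$ and $T$, the supremum of $\sqrt{(u_{11})_+/u}$ at $(x_0,t_0)$, over solutions $0<u\le1$ in $Q_{R,T}(x_0,t_0)$ with $u(x_0,t_0)=a$, lies between
\[
\max\bigg\{\sqrt{\frac HT},\frac{2H-1}R\bigg\}\qquad\text{and}\qquad
\max\bigg\{\sqrt{\frac HT},\frac{2H}R\bigg\}+\frac CR .
\]
\end{remark}

\begin{remark}\label{curv}
We turn to the role of the curvature. On hyperbolic $3$-space, let $s$ be the signed distance to a totally geodesic plane. If $w_t=w_{ss}$, then $u=e^{-t}w/\cosh s$ solves the heat equation. Take $w(s,0)=\cosh s$ for $|s|>4T$ and $w(s,0)=0$ otherwise, so that $0<u\le1$. At $s=0$, $t=T$, the Gaussian formula for $w$ gives
\[
u=\PP(|\beta_T+2T|>4T),\qquad \frac{u_{ss}}u=\frac{w_{ss}}w-1\ge3-\frac1{2T}.
\]
Since $H/T\to1$ as $T\to\infty$, the term $C\sqrt K$ is necessary and does not decay in time.

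Next, suppose that $M$ carries a harmonic function $w$ with $|w|=O(d^{4/3})$ and $|\nabla w|$ nonconstant. Then $w_{\xi\xi}(x_0)>0$ for some $x_0$ and $\xi$. Let $b_R=\sup_{B(x_0,R)}|w|$, and take $u=w+2b_R$, $A=3b_R$ and $T=R^2$. Then $L\le\log3$, but $R^2u_{\xi\xi}/u\to\infty$ as $R\to\infty$. After rescaling to $R=T=1$, the quotient $u_{\xi\xi}/u$ is unbounded.

This applies to $w=\operatorname{Re}z$ on the complete, positively curved surface $(\mathbb C,(1+|z|^2)^{-1/4}|dz|^2)$. It also applies to the Ricci flat Taub--NUT metric $V|dx|^2+V^{-1}\vartheta^2$, where $V=1+1/(2|x|)$ and $\vartheta$ is the connection form. There $w=x^1$ is harmonic and $|\nabla w|^2=V^{-1}$. So neither $\sec\ge0$ nor $Ric=0$ can replace the bound on $Rm$ near $x_0$.
\end{remark}

\section{Heat Equations along the Ricci Flow}\label{flow}

In this section we assume the hypotheses of Theorem \ref{thm2}(b), with the same normalizations as before. Lemmas \ref{mom} and \ref{ent} were proved for evolving metrics, so only Lemmas \ref{grad} and \ref{torus} have to be reconsidered.

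We use Perelman's estimate \cite[Lemma 8.3(a)]{Pe}: if $Ric\le(n-1)K$ in $B(x_0,r_0,t)$ at time $t$, then
\[
\square d\ge-(n-1)\big(\tfrac23Kr_0+r_0^{-1}\big)
\]
outside this ball at that time, in the barrier sense. Thus \eqref{dist} still holds, with no assumption on the curvature outside $Q_{1,T}(x_0,T)$.

\begin{lemma}\label{gradRF}
The conclusion of Lemma \ref{grad} holds along the Ricci flow.
\end{lemma}

\begin{proof}
Define $v$, $z$, $I$, $\mu$, $\theta$, $W$ and $\psi$ as in the proof of Lemma \ref{grad}. Along the Ricci flow, $\square|\nabla v|^2=-2|\nabla^2v|^2$. With $\gamma$ as in Lemma \ref{bern}, the function $\gamma^2|\nabla v|^2+Cv^2$ is therefore a subsolution. Hence $|\nabla v|^2\le C(\mu^2+1/t)$ for $d\le R-1/\mu$.

This time we take
\[
G=2t|\nabla v|-\sqrt{2t}\,I .
\]
Where $G>0$, we have $\nabla v\ne0$ and $\square|\nabla v|\le0$, so
\[
\square G\le2|\nabla v|-\frac I{\sqrt{2t}}-\sqrt{2t}\,\frac{|\nabla v|^2}I\le0 .
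\]
Also $G=0$ at $t=0$, and $\mu G\le C(1+\mu^2t)$ where $d=R-1/\mu$. By \eqref{dist}, $\psi$ is still a supersolution. Thus $\mu G\le C\psi$, and \eqref{psi} gives $\mu G\le CI/z_1$ at $(x_1,\theta)$. At this point $\mu G=z_1I(\sqrt{1+W}-1)$. So \eqref{Wgoal} holds, and the conclusion follows as before.
\end{proof}

\begin{lemma}\label{torusRF}
The conclusion of Lemma \ref{torus} holds along the Ricci flow.
\end{lemma}

\begin{proof}
Construct $\pi:\BB_{6\rho_0}\to M$ as before, using the metric $g(T)$. Going backward in time, we have $|\partial_t\pi^*g|\le C$ as long as the image of $\pi$ stays in $B(x_0,1,t)$. For $\theta_0$ small, a continuity argument gives $\frac12g_E\le\pi^*g(t)\le2g_E$ and $d\circ\pi<1/2$ on $[T-\theta,T]$.

Thus $\pi^*g(t)$ is a Ricci flow on $\BB_{6\rho_0}$ with $|Rm|\le1$. Shi's local derivative estimate \cite{Sh} gives $|\nabla Rm|\le C(t-T+\theta)^{-1/2}$ on $\BB_{5\rho_0}$. This is integrable in $t$, so the Christoffel symbols, and hence $\partial_x\pi^*g$, are bounded by $C$ on the whole time interval. The same gluing now gives \eqref{geom}.

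The bound for $|w|$ in \eqref{tiny} is unchanged. For the derivatives, recall that $\nabla^2w$ solves the Lichnerowicz heat equation along the Ricci flow (see \cite[Section 3]{HZ}). Hence
\[
\square|\nabla^2w|^2\le-2|\nabla^3w|^2+C|\nabla^2w|^2 .
\]
Let $\gamma=\sqrt{t-T+\theta}\,\chi$, where $\chi$ is a cutoff function equal to $1$ on $\BB_{\rho_0}$ and supported in $\BB_{2\rho_0}$. As in Lemma \ref{bern}, $c\gamma^4|\nabla^2w|^2+\gamma^2|\nabla w|^2+Cw^2$ is a subsolution, and \eqref{tiny} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\bf Part (a).} Apply Part (b) at $(x,t)$ with $T=t$ and $r^{-2}=K+\epsilon$. Then let $R\to\infty$ and $\epsilon\to0$.

\medskip
{\bf Part (b).} Steps 1--4 in the proof of Theorem \ref{thm1} use the geometry of $M$ only through Lemmas \ref{grad} and \ref{torus}. Everything else takes place on the torus, for time-dependent metrics satisfying \eqref{geom}. With Lemmas \ref{gradRF} and \ref{torusRF} in their place, the same four steps prove \eqref{main}.
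\end{proof}

\begin{remark}
Euclidean space and the Taub--NUT metric are static Ricci flows. Remarks \ref{sharp} and \ref{curv} therefore show that the leading terms in Theorem \ref{thm2} are optimal, and that the curvature bound in $Q_{r,T}$ cannot be omitted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACT} M. Arnaudon, K. A. Coulibaly and A. Thalmaier, \emph{Brownian motion with respect to a metric depending on time: definition, existence and applications to Ricci flow}, C. R. Math. Acad. Sci. Paris 346 (2008), 773--778.

\bibitem{BL} D. Bakry and M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996), 259--281.

\bibitem{Ba} R. H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{CS} L. D. Chabi and P. Souplet, \emph{Optimal Hamilton-type gradient estimates and large time heat kernel bounds for noncompact manifolds}, arXiv:2507.12190.

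\bibitem{CY} L.-J. Cheng and R.-Y. Yang, \emph{Hessian matrix estimates of heat-type equations via Bismut--Stroock Hessian formula}, arXiv:2506.11805.

\bibitem{EL} K. D. Elworthy and X.-M. Li, \emph{Formulae for the derivatives of heat semigroups}, J. Funct. Anal. 125 (1994), 252--286.

\bibitem{ES} A. Eskenazis and Y. Shenfeld, \emph{Intrinsic dimensional functional inequalities on model spaces}, arXiv:2303.00784.

\bibitem{Ha} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem{HZ} Q. Han and Q. S. Zhang, \emph{An upper bound for Hessian matrices of positive solutions of heat equations}, J. Geom. Anal. 26 (2016), 715--749; arXiv:1212.2723.

\bibitem{HW} Y. Han and B. Wang, \emph{The covariant Riesz transforms on Riemannian manifolds}, arXiv:2603.22963.

\bibitem{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

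\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Li} Y. Li, \emph{Li--Yau--Hamilton estimates and Bakry--Emery--Ricci curvature}, Nonlinear Anal. 113 (2015), 1--32.

\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{QZ} L. Qin and Q. S. Zhang, \emph{An improved Hamilton matrix estimates for the heat equation}, arXiv:2409.10379.

\bibitem{Sh} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{SZ} P. Souplet and Q. S. Zhang, \emph{Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds}, Bull. London Math. Soc. 38 (2006), 1045--1053.

\bibitem{ZZ} W. Zhao and A. Zhu, \emph{Upper bounds for Hessian matrices of positive solutions to heat equations on K\"ahler manifolds}, arXiv:2607.09034.

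\end{thebibliography}

\end{document}
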